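# Exact Periodic N-Soliton Solutions of the One-Dimensional Harmonically Trapped Repulsive Bose–Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the one-dimensional Gross–Pitaevskii equation with repulsive interactions and a harmonic trap has exact time-periodic solutions made of any number $N$ of colliding solitons. Each soliton may be bright or dark. The solutions exist for almost every interaction strength $g>0$, however large. They have periods $2\pi(1+1/q)$ for all sufficiently large integers $q$, and their rescaled turning points approach a collinear central configuration of the Newtonian $N$-body problem. This answers the question of Meng and Zhao on the existence of triple and higher-order solitons. We also show that widely separated states of this form cannot have exactly the trap period. For two solitons released a distance $d$ apart, the period is longer by $4g/d^3$ to leading order.

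## I. Introduction

Solitons are localized waves that survive collisions with one another. In integrable models, such as the uniform nonlinear Schrödinger (NLS) equation, this property is exact. When integrability is broken, collisions generally emit radiation and excite internal modes [1]. Bose–Einstein condensates (BECs), which host both dark and bright solitons [2], test the property severely, because a trap makes the same collision happen again and again.

In a harmonic trap the motion of one wave packet is understood. By the Kohn theorem [3], every stationary state of the Gross–Pitaevskii equation (GPE) can be set into rigid oscillation [4]. Less is known about several packets. Collisional frequency shifts have been measured in two-component condensates [5], and particle models describe trapped attractive solitons [6]. Simulations of the repulsive GPE show quasi-integrable behavior [7]. Quasi-periodic solutions have been constructed rigorously for weak nonlinearity and a perturbed trap [8].

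The closest work is that of Meng and Zhao [9]. They trained a neural network to find real initial states whose density nearly recurs after one trap period, and obtained single and double solitons at $g=100$ with residuals below $10^{-2}$. They left open whether triple or higher-order solitons exist. Their later study [10] follows a single cloud in a trap with gain and loss, where the computed orbits meet resonances with highly excited trap levels. We know of no earlier existence proof for periodic colliding solitons in this model, even for $N=2$.

Our approach combines two techniques. A Lyapunov–Schmidt reduction, in the manner of Floer and Weinstein [11], fixes the soliton amplitudes in a modified equation without high-level resonances. We then restore the resonances and avoid them by following the small eigenvalues as a parameter varies. This use of an accurate approximation together with a polynomial spectral gap is due to Malchiodi and Montenegro in elliptic problems [12].

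In this work, we obtain exact periodic $N$-soliton solutions for every $N$, with no weak-coupling assumption. Section II describes the single solitons, and Sec. III introduces the analytical tools. Section IV states the result and solves the modified equation. Section V treats the resonances and completes the proof.

## II. Harmonically Trapped BECs

### A. Gross–Pitaevskii Equation

In trap units the GPE is

$$
\mathrm i\partial_t\Psi=\left(-\tfrac12\partial_x^2+\tfrac12x^2+g|\Psi|^2\right)\Psi,\qquad \int|\Psi|^2dx=1. \tag{1}
$$

We use $\psi=\sqrt g\,\Psi$, which has unit coupling and mass $\int|\psi|^2dx=g$. The operator $\hat n=\frac12(-\partial_x^2+x^2-1)$ has the Hermite eigenfunctions $h_n$ and eigenvalues $n\ge0$. Its spectral projections are $P_{\le K}$ and $P_{>K}$, and $\Sigma^s$ is the domain of $\hat n^{s/2}$. We write $\langle x\rangle=(1+x^2)^{1/2}$.

### B. Kohn Theorem

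For real $a$, define

$$
(\tau_au)(x,\theta)=e^{-\mathrm iax\sin\theta+\frac{\mathrm i}4a^2\sin2\theta}\,u(x-a\cos\theta,\theta). \tag{2}
$$

These maps form a unitary group. They commute with $A=\hat n-\mathrm i\partial_\theta$ and with $u\mapsto|u|^2u$, so with $\theta=t$ they map solutions to solutions [4]. Moreover,

$$
\tau_a^{-1}\hat n\tau_a=\hat n+aQ+a^2/2,\qquad Q=x\cos\theta+\mathrm i\sin\theta\,\partial_x .
$$

Single bright ($p=0$) and dark ($p=1$) solitons, in the terminology of Ref. [9], are obtained by applying $\tau_a$ to the stationary states with $p$ nodes,

$$
(\hat n-\kappa)\phi+\phi^3=0,\qquad \kappa>p. \tag{3}
$$

We recall their properties. Minimizing $\int[\frac12\phi(\hat n-\kappa)\phi+\frac14\phi^4]dx$ among functions of parity $(-1)^p$ gives a Schwartz solution that is positive for $x>0$. Put $L_-=\hat n-\kappa+\phi^2$ and $L_+=L_-+2\phi^2$. In this parity class $\phi$ is the ground state of $L_-$, so $L_-\ge0$ and $L_+>0$ there.

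If $\phi,\tilde\phi$ are two such solutions, testing each $L_-$ on the other solution and adding gives $-\int(\phi^2-\tilde\phi^2)^2\ge0$. Thus $\phi$ is unique. By the implicit function theorem it is analytic in $\kappa$ in every $\Sigma^s$.

The mass $M_p(\kappa)=\int\phi^2$ satisfies $M_p'=2\int\phi L_+^{-1}\phi>0$. It tends to infinity with $\kappa$, because testing $L_-$ on $h_p$ gives $\kappa-p\le M_p\sup h_p^2$. Near $\kappa=p$, bifurcation from a simple eigenvalue [13] gives

$$
\phi=\sqrt\sigma\,[h_p+O(\sigma)],\qquad \kappa=p+\sigma I_{pp}+O(\sigma^2),\qquad I_{pn}=\int h_p^2h_n^2dx. \tag{4}
$$

The operator $L_+$ is also invertible without the parity restriction. For $p=0$ it is positive. For $p=1$ its second eigenvalue exceeds that of $L_-$, which is zero, so a zero mode $y$ would be a positive ground state. But $L_+\phi'=-x\phi$ would then give $\int yx\phi\,dx=0$, which is impossible.

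### C. Bogoliubov Modes at Integer Frequencies

Periodic collisions drive each soliton at nearly integer frequencies. The Bogoliubov modes of frequency $l\ge1$ form the kernel of

$$
B_l=\begin{pmatrix}\hat n-\kappa-l+2\phi^2&\phi^2\\ \phi^2&\hat n-\kappa+l+2\phi^2\end{pmatrix}. \tag{5}
$$

The Kohn mode $(\phi'-x\phi,\phi'+x\phi)$ lies in $\ker B_1$. We call $\kappa$ *nonresonant* if $\kappa\notin\mathbb Z$, this mode spans $\ker B_1$, and $\ker B_l=0$ for all $l\ge2$.

Mehler's formula gives

$$
\sum_{p,n}I_{pn}y^pz^n=[2\pi(1-y)(1-z)(1-yz)]^{-1/2}. \tag{6}
$$

With the decreasing sequence $c_n=4^{-n}\binom{2n}n$, we obtain $\sqrt{2\pi}I_{0n}=c_n$ and, for $n\ge1$, $\sqrt{2\pi}I_{1n}=(c_n+c_{n-1})/2$.

For $l\ge2$, the operator $B_l$ has a simple zero eigenvalue at $\sigma=0$. It moves to $\sigma(2I_{p,p+l}-I_{pp})+O(\sigma^2)$. The coefficient is negative, since $2c_2=3/4<1$ and $c_3+c_2=11/16<3/4$.

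For $l=1$ and $p=0$, the kernel at $\sigma=0$ is one-dimensional. For $l=p=1$ it is two-dimensional, but the first-order perturbation matrix has the nonzero entry $2I_{10}-I_{11}$.

Each $B_l$ therefore has the required kernel for small $\sigma>0$. Add the projection on the Kohn mode when $l=1$. The analytic Fredholm theorem [14] then shows that each condition fails only on a discrete subset of $(p,\infty)$. Hence all but countably many $\kappa$ are nonresonant.

## III. Analytical Methods

### A. Periodic Formulation

We seek a solution of period $T=2\pi(1+\varepsilon)$, up to a constant phase, in the form

$$
\psi=(1+\varepsilon)^{-1/2}e^{-\mathrm it/2-\mathrm i\nu\theta}u(x,\theta),\qquad \theta=\frac t{1+\varepsilon}, \tag{7}
$$

where $u$ is $2\pi$-periodic in $\theta$. With $A_\varepsilon=A+\varepsilon\hat n$, the GPE becomes

$$
F(u)\equiv(A_\varepsilon-\nu)u+|u|^2u=0. \tag{8}
$$

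We work in the real Hilbert space $\mathcal H$ of functions with $u(x,-\theta)=\overline{u(x,\theta)}$, which corresponds to real initial states. Its inner product is $\langle u,v\rangle=\iint\bar uv$, where $\iint=(2\pi)^{-1}\int d\theta\,dx$. Thus $g=\|u\|^2/(1+\varepsilon)$. The functions $h_ne^{-\mathrm il\theta}$ form a basis on which $A_\varepsilon$ has eigenvalues $(1+\varepsilon)n-l$.

The map $F$ is the gradient of the action

$$
S(u)=\tfrac12\langle(A_\varepsilon-\nu)u,u\rangle+\tfrac14\iint|u|^4 . \tag{9}
$$

Its linearization is $A_\varepsilon-\nu+V_u$, with $V_uw=2|u|^2w+u^2\bar w$.

### B. Dispersive Estimates

We use Bourgain's norms [15], $\|u\|_{X^b_\varepsilon}=\|\langle A_\varepsilon\rangle^bu\|$, and write $X^b=X^b_0$. Space-time Lebesgue norms are denoted by $\|\cdot\|_r$.

If $u=e^{-\mathrm i(1+\varepsilon)\theta\hat n}f(\theta)$, interpolation gives $\|f\|_{H^b(0,2\pi;L^2)}\lesssim\|u\|_{X^b_\varepsilon}$ for $0\le b\le1$. For $b>1/2$, the function $u$ is therefore an absolutely convergent superposition of modulated linear solutions, and it inherits their Lebesgue estimates. The Strichartz inequality $\|e^{-\mathrm it\hat n}f\|_{L^6([0,4\pi]\times\mathbb R)}\lesssim\|f\|_{L^2}$ [16] gives, uniformly in $0\le\varepsilon\le1$,

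$$
\|u\|_6+\sup_\theta\|u\|_{L^2_x}\lesssim\|u\|_{X^b_\varepsilon}\quad(b>\tfrac12),\qquad
\|u\|_4+\|u\|_{L^6_\theta L^2_x}\lesssim\|u\|_{X^{1/2}_\varepsilon}. \tag{10}
$$

The second bound follows from interpolation and the Sobolev inequality in $\theta$. By duality, $L^{4/3}$ and $L^{4/3}_\theta L^2_x$ embed in $X^{-1/2}$.

The Hermite functions satisfy $|h_n(x)|\lesssim n^{-1/4}$ for $|x|\le\sqrt n$ [17]. Hence $\int\langle x\rangle^{-2}h_n^2\lesssim(1+n)^{-1/2}$, and orthogonality in time gives

$$
\int_0^{4\pi}\|\langle x\rangle^{-1}e^{-\mathrm it\hat n}f\|^2_{L^2}dt\lesssim\|(1+\hat n)^{-1/4}f\|_{L^2}^2. \tag{11}
$$

Let $\Pi_K$ project on the $O(K^2)$ basis functions with $n\le K$ and $|(1+\varepsilon)n-l|\le K$. Equation (11) implies

$$
\|\langle x\rangle^{-1}(1-\Pi_K)u\|\lesssim K^{-1/4}\|u\|_{X^1_\varepsilon}. \tag{12}
$$

In particular, $\langle x\rangle^{-1}$ is compact from $X^1$ to $\mathcal H$, and hence also from $X^{1/2}$.

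### C. Weighted Norms

Let $R\ge1$ be the scale of the oscillation amplitudes. All implicit constants are independent of $R$. Define

$$
\omega=1+\hat n/R^2,\qquad\|u\|_{\pm,m}=\|\omega^mu\|_{X^{\pm1/2}} .
$$

The operators $x/R$ and $\partial_x/R$ change $n$ by one, and each costs half a power of $\omega$. For integer $m\ge0$, the Leibniz rule and Eq. (10) give

$$
\|u_1\bar u_2u_3\|_{-,m}\lesssim\|u_1\|_{+,m}\|u_2\|_{+,m}\|u_3\|_{+,m}. \tag{13}
$$

Invertibility carries over to these norms. Suppose that $A-\nu+\mathcal C:X^{1/2}\to X^{-1/2}$ has a bounded inverse and that

$$
\|[\omega,\mathcal C]w\|_{-,m}\lesssim\|w\|_{+,m+1/2}\qquad(m=0,1,\dots). \tag{14}
$$

Apply $\omega_\varrho=\omega(1+\varrho\omega)^{-1}$ to $(A-\nu+\mathcal C)w=f$. Since $[\omega_\varrho,\mathcal C]=(1+\varrho\omega)^{-1}[\omega,\mathcal C](1+\varrho\omega)^{-1}$, a bound on the inverse at level $m$ gives

$$
\|\omega_\varrho w\|_{+,m}\lesssim\|f\|_{-,m+1}+\|\omega_\varrho w\|_{+,m}^{1/2}\|w\|_{+,m}^{1/2}.
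$$

Letting $\varrho\to0$ and using induction, we find $\|w\|_{+,m}\lesssim\|f\|_{-,m}$ for every $m$. Condition (14) holds for $V_u$ and for $z\langle z,\cdot\rangle$ whenever $u$ and $z$ are bounded in all the norms $\|\cdot\|_{+,m}$.

We also need a moving version of Eq. (11). For $|a|\lesssim R$ and $\varepsilon\le R^{-3}$,

$$
\|\langle x-a\cos\theta\rangle^{-1}P_{>R^{5/2}}u\|\lesssim R^{-9/16}\|u\|_{X^1_\varepsilon}. \tag{15}
$$

It suffices to take a linear solution with initial state $f=P_{>R^{5/2}}f$. We may replace $a\cos\theta$ by $a\cos(1+\varepsilon)\theta$, since the difference is bounded. By Eqs. (2) and (11), the left side is then at most a constant times $\|(1+\hat n)^{-1/4}f_a\|_{L^2}$, where $f_a=f(\cdot+a)$.

Translation by $a$ is uniformly bounded in the norms $\|\omega^m\cdot\|_{L^2}$, and by duality in $\|\omega^{-m}\cdot\|_{L^2}$. Thus $\|P_{\le R^{9/4}}f_a\|_{L^2}\lesssim R^{-m/4}\|f\|_{L^2}$ for every $m$. The remaining levels give the factor $R^{-9/16}$.

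## IV. Solitonic Solutions

### A. N-Soliton States

Fix $N\ge2$. For each soliton choose a type $p_j\in\{0,1\}$, a sign $\sigma_j=\pm1$, and an integer $\ell_j$. Let $\phi_j$ solve Eq. (3) with $p=p_j$ and $\kappa_j=\nu+\ell_j$, and let $M_j$ be its mass. The total mass

$$
G(\nu)=\sum_jM_j,\qquad\nu>\max_j(p_j-\ell_j),
$$

has positive derivative and range $(g_*,\infty)$. The choice $\ell_j=p_j$ gives $g_*=0$ for every pattern of bright and dark solitons. Other choices change the mass ratios.

On the set $\xi_1<\dots<\xi_N$, the function

$$
E(\xi)=\frac14\sum_jM_j\xi_j^2+\frac1\pi\sum_{i<j}\frac{M_iM_j}{\xi_j-\xi_i} \tag{16}
$$

has positive definite Hessian, and it diverges at the boundary and at infinity. Its unique critical point $\xi(\nu)$ is Moulton's collinear central configuration [18]. We write

$$
U_j=\sigma_je^{-\mathrm i\ell_j\theta}\phi_j,\qquad U=\sum_j\tau_{a_j}U_j . \tag{17}
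$$

The $j$th term of $U$ has density $\phi_j^2(x-a_j\cos\theta)$. We will prove two statements.

**Existence.** *For almost every $g>g_*$, put $\nu=G^{-1}(g)$. For every sufficiently large integer $q$, Eq. (1) has a solution $\Psi\in C(\mathbb R;\Sigma^2)$ with real initial state which is periodic, up to a constant phase, with period $T=2\pi(1+1/q)$. With $\theta=2\pi t/T$, it satisfies*

$$
\sup_{0\le t\le T}\big\|\sqrt g\,\Psi-e^{-\mathrm it/2-\mathrm i\nu\theta}U\big\|_{L^2_x}=O(q^{-1/3}),\qquad a_j=q^{1/3}\xi_j(\nu)+O(1). \tag{18}
$$

**Absence at the trap period.** *Fix $\nu$ with all $\kappa_j$ nonresonant, and any $\xi^0_1<\dots<\xi^0_N$. There is $\delta_0>0$ such that the following holds for $a=R\xi^0$ and all large $R$. No solution $\psi$ with real initial state in $\Sigma^2$ is $2\pi$-periodic up to a constant phase and stays within $L^2$ distance $\delta_0$ of $e^{-\mathrm i(\nu+1/2)t}U(\cdot,t)$ for $0\le t\le2\pi$.*

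### B. Double and Triple Solitons

For $N=2$, Eq. (16) gives $(\xi_2-\xi_1)^3=2g/\pi$. The period and the initial separation $d=a_2-a_1$ are therefore related by

$$
T=2\pi+\frac{4g}{d^3}+O(d^{-4}). \tag{19}
$$

This holds for balanced and imbalanced pairs, bright or dark. For three identical solitons, $\xi=(-\xi_3,0,\xi_3)$ with $\xi_3^3=5g/(6\pi)$. Hence $T=2\pi+5g/(3a_3^3)+O(a_3^{-4})$.

At the values $g=100$ and $d\approx20$ of Ref. [9], the leading correction in Eq. (19) is $0.05$. Near a turning point, this delay displaces a cloud by only about $0.01$. This suggests why a density residual evaluated at $t=2\pi$ can be small, although the comparison extrapolates an asymptotic formula.

### C. Trial State

Fix $\nu_0$ with all $\kappa_j$ nonresonant, and an ordered configuration $\xi^0$. We let $\nu$ vary in a small closed interval $\mathcal I$ around $\nu_0$, and $a$ in the ball $|a/R-\xi^0|\le\delta$. Here $\delta$ is small, $R$ is large, and $\varepsilon$ is either $R^{-3}$ or $0$. A quantity is called *slow of order $R^k$* if its derivatives $\partial_a^\alpha\partial_\nu^\beta$ are $O(R^{k-|\alpha|})$.

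Let $L_j=A-\nu+V_{U_j}$, $Z_j=\partial_a\tau_aU_j|_{a=0}$, and $K_j=Z_j\langle Z_j,\cdot\rangle$. After the factor $e^{-\mathrm i\ell_j\theta}$ is removed, a Fourier series in $\theta$ splits $L_j$ into $L_+$ and the blocks $B_l$. Its kernel is therefore spanned by $Z_j$. The operator $L_j+K_j$ is an injective compact perturbation of $A-\nu$, so it is invertible from $X^{1/2}$ to $X^{-1/2}$. This persists on $\mathcal I$.

Its inverse also maps $L^1_\theta\Sigma^s$ to $C_\theta\Sigma^s$ for every even $s$. Indeed, $(A-\nu)^{-1}$ does so by Duhamel's formula, since $\nu\notin\mathbb Z$. The difference of the two inverses maps into $L^2_\theta\Sigma^s$ by Sec. III C with $R=1$. The equation then places it in $C_\theta\Sigma^s$.

We correct each soliton for the mean field of the others:

$$
f_j=\Big[\tfrac12\varepsilon a_j^2+2\sum_{i\ne j}\phi_i^2\big(x+(a_j-a_i)\cos\theta\big)\Big]U_j,\qquad r_j=-(L_j+K_j)^{-1}f_j. \tag{20}
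$$

The overlap terms decay rapidly in $R|\cos\theta|$, and each $a$ derivative brings a factor $\cos\theta$. Thus $f_j$ in $L^1_\theta\Sigma^s$, and $r_j$ in $C_\theta\Sigma^s$, are slow of order $R^{-1}$. The equation for $r_j$ also gives $\partial_\theta^nr_j=O(R^{n-1})$, together with its parameter derivatives.

Pairing that equation with $Z_j$ gives

$$
L_jr_j+f_j=Z_j\langle Z_j,f_j\rangle/\|Z_j\|^2=O(R^{-2}). \tag{21}
$$

To see the bound, note that $\operatorname{Re}\bar Z_jU_j=-\phi_j\phi_j'\cos\theta$. The constant in Eq. (20) contributes zero, and the overlap terms gain a factor $\cos\theta$.

Put $v_j=U_j+r_j$, $u_j=\tau_{a_j}v_j$, and $u_0=\sum_ju_j$. A product of the $u_j$ and their conjugates that contains at least two different indices has the form $e^{\mathrm i\Theta}b$, where

$$
\Theta=-\alpha x\sin\theta+\tfrac14\beta\sin2\theta,\qquad
|\partial_\theta^nb|\lesssim R^n(1+|x|+R|\cos\theta|)^{-s}\quad\text{for all }n,s. \tag{22}
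$$

Here $\alpha$ and $\beta$ are the sums of $a_j$ and $a_j^2$ over the factors, with a minus sign for conjugated factors. The bound also holds after differentiating $b$ in $x$, $a$, or $\nu$. We call $R^k$ times such a function a *collision term of order $R^k$*. Parameter derivatives preserve this class.

Expanding the nonlinearity, we find

$$
F(u_0)=\sum_j\tau_{a_j}e_j+W,\qquad W=\sum_{j\notin\{i,k\}}u_i\bar u_ju_k, \tag{23}
$$

where

$$
e_j=\Big[A-\nu+\varepsilon\big(\hat n+a_jQ+\tfrac12a_j^2\big)+|v_j|^2+2\sum_{i\ne j}|v_i|^2\big(x+(a_j-a_i)\cos\theta,\theta\big)\Big]v_j .
$$

By Eqs. (3) and (21), $\tau_{a_j}e_j$ consists of collision terms of order $R^{-1}$ and the translate of a function that is $O(R^{-2})$ in every $C_\theta\Sigma^s$.

It remains to remove the four-wave mixing term $W$. The phase of $u_i\bar u_ju_k$ satisfies

$$
\tfrac12\Theta_x^2+\Theta_\theta=D_{ijk}+(\beta-\tfrac12\alpha^2)\cos^2\theta-\alpha x\cos\theta,\qquad D_{ijk}=(a_j-a_i)(a_j-a_k). \tag{24}
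$$

Hence $(A_\varepsilon-\nu-D_{ijk})(u_i\bar u_ju_k)$ is a collision term of order $R$, whereas $|D_{ijk}|\gtrsim R^2$. Our trial state is

$$
\tilde u=u_0+\gamma,\qquad\gamma=-\sum_{j\notin\{i,k\}}\frac{u_i\bar u_ju_k}{D_{ijk}} . \tag{25}
$$

The correction $\gamma$ has order $R^{-2}$ and cancels $W$ up to collision terms of order $R^{-1}$. Such terms have size $R^{-7/4}$ in $L^{4/3}_\theta L^2_x$, and the weights do not change this size. For every $m$, and with all derivatives in $(a,\nu)$, we obtain

$$
\|F(\tilde u)\|_{-,m}\lesssim R^{-7/4},\qquad\|\tilde u\|_{+,m}\lesssim1,\qquad\|\tilde u-U\|_{+,m}\lesssim R^{-1/2}. \tag{26}
$$

The last bound interpolates between $O(R^{-1})$ in weighted $\mathcal H$ and $O(1)$ in weighted $X^1$.

### D. Effective Action

The integral of a collision term is $O(R^{-k})$ for every $k$ if $|\alpha|\gtrsim R$ or $|\beta|\gtrsim R^2$. To see this, cut off smoothly to $|x|+R|\cos\theta|\lesssim R^{1/2}$. Then integrate by parts in $x$ in the first case, and in $\theta$ in the second. Each integration gains $R^{-1}$.

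Two pairs of numbers with equal sums and equal sums of squares coincide. For small $\delta$, it follows that, up to negligible terms,

$$
S(u_0)=\sum_jS(u_j)+\sum_{i<j}\iint|u_i|^2|u_j|^2 .
$$

Since $U_j$ is a critical point of the action at $\varepsilon=0$, the term $S(u_j)$ equals a function of $\nu$, plus $\varepsilon M_ja_j^2/4$, plus a slow term of order $R^{-2}$. The parts of the interaction that contain $r_i$ or $r_j$ are also slow of order $R^{-2}$.

With $d=a_j-a_i$ and $C(y)=\int\phi_i^2(x+y)\phi_j^2(x)dx$, the remaining interaction is

$$
\frac1{2\pi}\int_0^{2\pi}C(d\cos\theta)d\theta=\frac1\pi\int_{-d}^d\frac{C(y)\,dy}{\sqrt{d^2-y^2}}=\frac{M_iM_j}{\pi d}+O(d^{-3}). \tag{27}
$$

Applying the same formula to $y^kC^{(k)}(y)$ shows that the error is slow.

Equations (23)–(25) give $S(\tilde u)=S(u_0)+\frac12\langle W,\gamma\rangle+O(R^{-4})$, with all parameter derivatives. The middle term has size $R^{-3}$. This is also the size of the Hessian that we need, so we must check that it does not oscillate in $a$.

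The term is a sum of six-wave integrals, each $O(R^{-1})$ with all derivatives. Group them by the multisets $I$ and $J$ of unconjugated and conjugated indices, and put $\mathcal P_I(z)=\prod_{i\in I}(z-a_i)$. There are three cases.

1. If $I=J$, the phase vanishes and the contribution is slow of order $R^{-3}$.
2. If $(\alpha,\beta)\ne(0,0)$ at $a=R\xi^0$, the contribution is negligible.
3. Otherwise, $\mathcal P_I-\mathcal P_J$ is a nonzero constant $c$ at $a=R\xi^0$, so $I$ and $J$ are disjoint.

In the third case all orderings of the factors occur. The total coefficient is then proportional to

$$
\sum_{j\in J}\sum_{i\in I}\frac{a_j-a_i}{\mathcal P_I(a_j)},
$$

with indices counted with multiplicity. At $a=R\xi^0$ every denominator equals $c$, so the sum is $-3\alpha/c=0$. This is an instance of the vanishing of resonant amplitudes in integrable wave equations [19], here the uniform NLS equation. The coefficient is homogeneous of degree $-2$, so it is $O(\delta R^{-2})$ on our ball and has derivatives $O(R^{-3})$.

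Collecting these results, we obtain

$$
S(\tilde u)=\Phi_0+\mathcal R,\qquad\Phi_0=\frac\varepsilon4\sum_jM_ja_j^2+\frac1\pi\sum_{i<j}\frac{M_iM_j}{a_j-a_i}, \tag{28}
$$

where $\nabla_a\mathcal R$ and $\partial_\nu\nabla_a\mathcal R$ are $O(R^{-3})$, and $\nabla_a^2\mathcal R=O(\delta R^{-3}+R^{-4})$.

### E. Reduction to the Amplitudes

The term $\varepsilon\hat n$ is not small on high trap levels. We first remove it there, setting

$$
F^\flat(u)=F(u)-\varepsilon\hat nP_{>\Lambda}u,\qquad\Lambda=R^{11/4}, \tag{29}
$$

with corresponding action $S^\flat$. The retained part $\varepsilon\hat nP_{\le\Lambda}$ has norm at most $R^{-1/4}$. Since $\Lambda/R^2=R^{3/4}$ and Eq. (26) holds for every $m$, Eqs. (26) and (28) remain valid for $F^\flat$ and $S^\flat$.

Let $Z_j^a=\tau_{a_j}Z_j$, and consider

$$
\mathcal L=A-\nu+V_U+\sum_jZ_j^a\langle Z_j^a,\cdot\rangle,\qquad
\mathcal T_j=\tau_{a_j}(A-\nu)^{-1}(V_{U_j}+K_j)\tau_{a_j}^{-1}.
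$$

Products of different solitons tend to zero in $L^2$. By Eq. (10), $(A-\nu)^{-1}\mathcal L=1+\sum_j\mathcal T_j+o(1)$ on $X^{1/2}$.

For $i\ne j$, the product $\mathcal T_i\mathcal T_j$ contains $\tau_{a_j-a_i}$ between two compact operators. This translation tends weakly to zero, so the product tends to zero in norm. Consequently,

$$
(A-\nu)^{-1}\mathcal L=\prod_j(1+\mathcal T_j)+o(1).
$$

Each factor has a uniformly bounded inverse. Hence so does $\mathcal L$, and Sec. III C extends this to the weighted norms.

We also have $\mathcal LZ_j^a=\|Z_j\|^2Z_j^a+o(1)$. Given $f$, there are thus unique bounded coefficients $c_j$ for which $w=\mathcal L^{-1}(f+\sum_jc_jZ_j^a)$ is orthogonal to every $Z_j^a$.

Fix a large integer $m$. By Eqs. (13) and (26), the contraction principle gives a solution of

$$
F^\flat(\tilde u+w)=\sum_jc_jZ_j^a,\qquad\langle w,Z_j^a\rangle=0,\qquad\|w\|_{+,m}\lesssim R^{-7/4}. \tag{30}
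$$

It is unique in a ball of $X^{1/2}$ whose radius is independent of $R$. Differentiating the equation and the constraints gives the same bound for all $(a,\nu)$ derivatives of $w$.

The reduced action $\Phi=S^\flat(\tilde u+w)$ therefore differs from $S^\flat(\tilde u)$ by $O(R^{-7/2})$, with all derivatives. Thus

$$
\nabla\Phi=\nabla\Phi_0+O(R^{-3}),\qquad\partial_\nu\nabla\Phi=O(R^{-2}),\qquad\nabla^2\Phi=\nabla^2\Phi_0+O(\delta R^{-3}+R^{-7/2}). \tag{31}
$$

Put $y_i=\partial_{a_i}(\tilde u+w)=Z_i^a+o(1)$. Since $\partial_{a_i}\Phi=\sum_jc_j\langle Z_j^a,y_i\rangle$, all $c_j$ vanish exactly when $\nabla\Phi=0$.

### F. Absence at the Trap Period

For $\varepsilon=0$ we have $F^\flat=F$. Suppose that a solution of the kind excluded in Sec. IV A exists, with parameter $\nu_0$. Comparing $t=0$ and $t=2\pi$ shows that it has the form (7) with $\nu=\nu_0+O(\delta_0)$. Uniqueness for the initial value problem gives $u\in\mathcal H$.

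The mass of a solution bounds its space-time $L^6$ norm on a fixed interval [16]. Interpolation then makes $\|u-U\|_4$ small. The identity

$$
u-U=-(A-\nu)^{-1}\Big[|u|^2u-\sum_j\tau_{a_j}(|U_j|^2U_j)\Big]
$$

shows that $u-U$, and hence $u-\tilde u$, is small in $X^{1/2}$.

The map $a\mapsto(\langle u-\tilde u,Z_j^a\rangle)_j$ is small at $R\xi^0$. On a fixed small ball around that point, its derivative is close to $-\operatorname{diag}\|Z_j\|^2$, so it has a zero. Uniqueness in Eq. (30) forces $\nabla\Phi=0$ there. However,

$$
\partial_{a_N}\Phi=-\frac1\pi\sum_{i<N}\frac{M_iM_N}{(a_N-a_i)^2}+O(R^{-3})<0 .
$$

This contradiction proves the second statement of Sec. IV A.

### G. Solution of the Modified Equation

From now on $\varepsilon=R^{-3}=1/q$ and $\xi^0=\xi(\nu_0)$, so that $\Phi_0=R^{-1}E(a/R)$. Choose $\delta$ so small that $\nabla^2\Phi\gtrsim R^{-3}$. Then shrink $\mathcal I$ so that $|\xi(\nu)-\xi^0|\le\delta/2$. Equation (31) gives a unique critical point, smooth in $\nu$, with

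$$
a(\nu)=R\xi(\nu)+O(1),\qquad a'(\nu)=O(R). \tag{32}
$$

At this point $u^\flat=\tilde u+w$ solves $F^\flat(u^\flat)=0$. We record three properties of this solution.

First, its linearization $L^\flat=DF^\flat(u^\flat)$ satisfies $L^\flat y_i=\sum_j(\partial_{a_i}c_j)Z_j^a$. The Hessian bound shows that the matrix $(\partial_{a_i}c_j)$ has an inverse of size $O(R^3)$. We can therefore solve $L^\flat y=f$ modulo the $Z_j^a$, as in Sec. IV E, and remove the remainder with a combination of the $y_i$. Since $L^\flat$ is symmetric and surjective, it is injective, and

$$
\|(L^\flat)^{-1}f\|_{+,m}\lesssim R^3\|f\|_{-,m}. \tag{33}
$$

Second, $\|\tilde u+w\|^2-G(\nu)$ is a slow term of order $R^{-1}$ plus a term that is $O(R^{-7/4})$ with all derivatives. By Eq. (32), the coupling $g^\flat=\|u^\flat\|^2/(1+\varepsilon)$ obeys

$$
g^\flat=G+O(R^{-1}),\qquad dg^\flat/d\nu=G'+O(R^{-3/4}). \tag{34}
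$$

Third, Eq. (10) gives $\|w\|_6\lesssim\|w\|_{L^6_\theta H^1_x}\lesssim R^{-3/4}$, so $\|u^\flat\|_6\lesssim1$. The equation then bounds $u^\flat$, and hence $w$, in $X^1$. Interpolation with Eq. (30) gives $\|w\|_{X^{2/3}}\lesssim R^{-7/6}$. Writing $\dot u=du^\flat/d\nu$ and using Eqs. (20), (25), (30), and (32), we find

$$
\sup_\theta\|u^\flat-U\|_{L^2_x}+\|u^\flat-U\|_4\lesssim R^{-1},\qquad\Big\|\dot u-\sum_ja_j'Z_j^a\Big\|_4\lesssim1. \tag{35}
$$

Below, $R^C$ denotes a power whose exponent is independent of $m$. The bounds at weight $2$ place $u^\flat$ and $\dot u$ in $L^6_\theta\Sigma^4$ with norm $O(R^C)$. Since $\Sigma^4$ is an algebra, the equation and its $\nu$ derivative give the same kind of bound in $C_\theta\Sigma^4$. In particular, $|u^\flat|+|\dot u|\lesssim R^C\langle x\rangle^{-1}$.

## V. Resonance Analysis

The state $u^\flat$ solves the true equation up to an arbitrarily high power of $1/R$:

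$$
\|(1+\hat n)F(u^\flat)\|=\varepsilon\|(1+\hat n)\hat nP_{>\Lambda}u^\flat\|\lesssim R^{5/2-3m/4}. \tag{36}
$$

To remove this error we must invert $L(\nu)=A_\varepsilon-\nu+V_{u^\flat}$. This operator is self-adjoint on $X^1_\varepsilon$, and $dL/d\nu$ is bounded by $O(R^C)$ and continuous in $\nu$. It can have small eigenvalues, because $(1+\varepsilon)n-l$ comes close to $\nu$ on high trap levels. We show that these eigenvalues cross zero at nearly unit speed.

Let $Le=\lambda e$ with $\|e\|=1$ and $|\lambda|\le R^{-4}$. Since $\|V_{u^\flat}e\|\lesssim\|e\|_6\lesssim\|e\|_{X^{3/4}_\varepsilon}$, interpolation gives $\|e\|_{X^1_\varepsilon}\lesssim1$.

Put $f=P_{\le R^{5/2}}e$. By Eq. (33), the equation $(L^\flat-\lambda)y=f$ has a solution with $\|y\|_{+,m}\lesssim R^{3+m/2}\|f\|$. The equation places $y$ in $X^1_\varepsilon$. Hence

$$
\|f\|^2=\langle e,(L^\flat-\lambda)y\rangle=-\varepsilon\langle e,\hat nP_{>\Lambda}y\rangle\lesssim R^{3-m/4}\|f\|. \tag{37}
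$$

For $m\ge16$ this gives $\|f\|\lesssim R^{-1}$. The eigenfunction thus consists of fast atoms, which spend little time inside the solitons.

To quantify this, let $\chi=\sum_j\langle x-a_j\cos\theta\rangle^{-1}$. Equation (15) gives $\|\chi e\|\lesssim R^{-9/16}$. By Eq. (35), both $|u^\flat|$ and $|\dot u|/R$ are bounded by a multiple of $\chi$ plus a function of size $O(R^{-1})$ in $L^4$. Therefore

$$
\Big|\Big\langle e,\frac{dL}{d\nu}e\Big\rangle+1\Big|\lesssim\iint|u^\flat||\dot u||e|^2\lesssim R\big(\|\chi e\|^2+R^{-2}\|e\|_4^2\big)\lesssim R^{-1/8}. \tag{38}
$$

We next count the small eigenvalues. Because $q$ is an integer, the spectrum of $A_\varepsilon$ lies in $\mathbb Z/q$. Discard the values of $\nu$ within $\zeta=R^{-10}$ of this set. They have measure $O(R^{-7})$.

For the remaining $\nu$, let $v$ be a unit vector in the spectral subspace of $L$ for $[-\zeta/2,\zeta/2]$. Then $\|V_{u^\flat}v\|\ge\zeta/2$ and $\|v\|_{X^1_\varepsilon}\lesssim R^C$. If $\Pi_Kv=0$, Eq. (12) also gives $\|V_{u^\flat}v\|\lesssim R^CK^{-1/4}$. These bounds conflict when $K$ is a sufficiently large fixed power of $R$. Thus $\Pi_K$ is injective on the subspace, whose dimension is at most $D=O(R^C)$.

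At each remaining $\nu$, both $[-\zeta/2,-\zeta/4]$ and $[\zeta/4,\zeta/2]$ contain a point at distance at least $\zeta/[8(D+1)]$ from the spectrum. Since $\|dL/d\nu\|\lesssim R^C$, we can cover the remaining parameters by $O(R^C)$ intervals, on each of which two such points stay outside the spectrum.

On each interval, at most $D$ eigenvalues lie between these two points. In increasing order they are Lipschitz functions of $\nu$. Almost everywhere their derivatives have the Hellmann–Feynman form $\langle e,(dL/d\nu)e\rangle$ [14], which is at most $-1/2$ by Eq. (38). Each eigenvalue therefore lies in $[-\eta,\eta]$ on a set of measure at most $4\eta$.

We take $\eta=R^{-C_1}$ with $C_1$ large and independent of $m$. This gives a set $\mathcal B_q\subset\mathcal I$ such that

$$
|\mathcal B_q|\lesssim R^{-7}=q^{-7/3},\qquad\|L(\nu)^{-1}\|\le R^{C_1}\quad\text{for }\nu\notin\mathcal B_q. \tag{39}
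$$

Up to a factor of two, the bound persists within a distance $R^{-C_2}$ of each such $\nu$, with $C_2$ also independent of $m$.

We can now solve the true equation. The bound on $u^\flat$ in $C_\theta\Sigma^4$ gives $\|[\hat n,V_{u^\flat}]y\|\lesssim R^C\|(1+\hat n)^{1/2}y\|$. One step of the commutator argument of Sec. III C then yields

$$
\|(1+\hat n)L^{-1}f\|_{X^1_\varepsilon}\lesssim R^C\|(1+\hat n)f\| .
$$

The norm on the left controls $C_\theta\Sigma^2$, which is an algebra. The equation $F(u^\flat+y)=0$ reads

$$
y=-L^{-1}\big[F(u^\flat)+2u^\flat|y|^2+\overline{u^\flat}y^2+|y|^2y\big]. \tag{40}
$$

All losses are powers of $R$ independent of $m$, whereas Eq. (36) gains $R^{-3m/4}$. For a sufficiently large fixed $m$, Eq. (40) is a contraction on a ball of radius $O(R^{C-3m/4})$. Its solution is continuous in $\nu$ and changes the coupling by $o(R^{-C_2})$.

It remains to reach a prescribed coupling $g$ in the interior of $G(\mathcal I)$. By Eq. (34), for large $q$ there is a unique $\nu_q=G^{-1}(g)+O(R^{-1})$ with $g^\flat(\nu_q)=g$. If $\nu_q\notin\mathcal B_q$, exact solutions exist for $|\nu-\nu_q|\le R^{-C_2}$. Their couplings at the two endpoints lie on opposite sides of $g$, so one of them has coupling exactly $g$.

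Equations (34) and (39) give $\sum_q|g^\flat(\mathcal B_q)|<\infty$. By the Borel–Cantelli lemma, almost every $g$ has $\nu_q\notin\mathcal B_q$ for all large $q$. By Sec. II C, countably many intervals $G(\mathcal I)$ cover all but countably many points of $(g_*,\infty)$.

Finally, Eqs. (7), (32), and (35) give Eq. (18). Replacing the final parameter by $G^{-1}(g)$ changes the profiles by $O(R^{-1})$ and $R\xi(\nu)$ by $O(1)$. This establishes the existence statement of Sec. IV A.

## VI. Conclusion and Outlooks

We have proved that the harmonically trapped repulsive GPE supports exact periodic states with any number of colliding bright or dark solitons, for almost every interaction strength. These include double solitons of the types computed in Ref. [9], as well as the triple and higher-order states left open there. Averaged over a period, the collisions act as an inverse-distance interaction between the amplitudes. This interaction selects a Moulton configuration and lengthens the period. The last step of the proof also works for couplings near $g$, so the couplings that admit such states contain an open set of full measure.

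The proof does not certify an individually prescribed value such as $g=100$, and it gives no explicit threshold for $q$. It also leaves stability open. Equations (16) and (25) supply a period and a trial state from which these questions could be studied numerically. Dropping the restriction to real initial states suggests further solutions based on planar central configurations, in which the solitons would collide in pairs at different times.
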